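\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dk}{\,\mathrm{d}k}
\newcommand{\dxy}{\,\mathrm{d}x\,\mathrm{d}y}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence theory for DS type solitary waves]
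{A short existence theory for Davey--Stewartson type solitary waves of the
full-dispersion Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76B15, 35A15}
\keywords{Solitary waves, Natural constraint, FDKP equation, DS equation}

\begin{abstract}
Ehrnstr\"om, Groves and Nilsson showed that the full-dispersion
Kadomtsev--Petviashvili (FDKP) equation with weak surface tension has modulated
solitary waves. These waves arise from ground states of a reduced functional,
which converge in the small-amplitude limit to ground states of a
Davey--Stewartson (DS) functional. We give a short proof of their theorem.

The homogeneity of the FDKP nonlinearity survives the reduction in the form of
two exact relations. On its natural constraint set the reduced functional is a
squared Hilbert norm of the wave, and its second radial derivative is at most
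$-6$ times its value. The first relation replaces the profile decomposition in
the original proof, and the second replaces the estimates for derivatives of
remainder terms. The argument also shows that every minimising sequence
converges strongly, up to subsequences and translations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
The full-dispersion Kadomtsev--Petviashvili (FDKP) equation
\[
u_t+m(\Diff)u_x+2uu_x=0, \qquad \Diff=-\ii(\partial_x,\partial_y),
\]
is a model for three-dimensional water waves due to Lannes
\cite[chapter 8]{Lannes}. Its symbol is $m(k)=c(|k|)\gamma(k)$, where
\[
c(\omega)=\left((1+\beta\omega^2)\frac{\tanh\omega}{\omega}\right)^{\frac12},
\qquad
\gamma(k)=\left(1+\frac{2k_2^2}{k_1^2}\right)^{\frac12}.
\]
We assume throughout that the surface tension is weak, meaning that
$0<\beta<\frac13$. The phase speed $c$ then takes its least value $c_0\in(0,1)$
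at a single wave number $\omega_0>0$ (see Proposition~\ref{prop:c}). Put
\[
k_0=(\omega_0,0), \qquad n=m-c_0, \qquad n_\eps=n+c_0\eps^2.
\]
A \emph{solitary wave} with speed $c_0(1-\eps^2)$ is a nontrivial solution of
\begin{equation}\label{eq:steady}
n_\eps(\Diff)u+u^2=0
\end{equation}
which decays in every direction. A formal expansion predicts solitary waves of
the form $u\approx\eps\re(\zeta(\eps x,\eps y)\ee^{\ii\omega_0x})$, whose
envelope solves the Davey--Stewartson (DS) type equation
\begin{equation}\label{eq:ds}
-a_1\zeta_{xx}-a_2\zeta_{yy}+a_3\zeta=2\zeta L(\Diff)|\zeta|^2.
\end{equation}
Here $a_1=\frac18\partial_{k_1}^2n(k_0)$, $a_2=\frac18\partial_{k_2}^2n(k_0)$
and $a_3=\frac14c_0$ are positive, and the symbol
\[
L(k)=\frac{1}{16\,n(2k_0)}+\frac{1}{8(\gamma(k)-c_0)}
\]
lies between two positive constants.

Solitary waves for DS equations of this kind were found variationally by
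Cipolatti \cite{Cipolatti} and Papanicolaou \emph{et al.} \cite{PSSW}. Buffoni,
Groves \& Wahl\'en \cite{BGW18} justified the DS approximation for the
water-wave problem by reducing its variational principle to a perturbation of
the DS functional. Ehrnstr\"om \& Groves \cite{EG18} used a related reduction
for the FDKP equation with $\beta>\frac13$, where the limit is the KP-I equation.
If the limiting equation has a solution which is known to be nondegenerate, one
can instead apply the implicit-function theorem. This has been done for water of
infinite depth \cite{BGW22} and for the FDKP equation with $\beta>\frac13$
\cite{EG25}, but it does not in itself identify the waves as ground states.

For equation \eqref{eq:steady} the formal prediction was confirmed by
Ehrnstr\"om, Groves \& Nilsson \cite[Theorem 1.1]{EGN}, whose proof is the only
one known to us. The purpose of this article is to give a simpler one. It uses
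no result from the papers above: the only tools beyond calculus in Banach spaces
are standard properties of Sobolev spaces and Ekeland's variational principle.

\subsection{Methodology}
We first recall the objects in the theorem, which are those of \cite{EGN}. Fix
$s>\frac32$ and let $X$ be the Hilbert space of real-valued $u\in L^2(\R^2)$
with
\[
|u|_X^2=\int_{\R^2}\left(1+\frac{k_2^2}{k_1^2}+\frac{k_2^4}{k_1^2}
+|k|^{2s}\right)|\hat u(k)|^2\dk<\infty.
\]
(The $x$-derivatives of Schwartz functions are dense in $X$.) We write
$\langle\cdot\,,\cdot\rangle$ for the real part of the $L^2$ inner product and
regard spaces of complex-valued functions as real Hilbert spaces. The solutions
of \eqref{eq:steady} in $X$ are the critical points of
\[
\II_\eps(u)=\frac12\|u\|_\eps^2+\frac13\int_{\R^2}u^3\dxy,
\qquad \|u\|_\eps^2=\langle n_\eps(\Diff)u,u\rangle.
\]
The solutions of \eqref{eq:ds} in $H^1(\R^2)$ are the critical points of
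$\TT_0=\QQ_0-\cS_0$, where
\[
\QQ_0(\zeta)=\int_{\R^2}\big(a_1|\zeta_x|^2+a_2|\zeta_y|^2+a_3|\zeta|^2\big)\dxy,
\qquad
\cS_0(\zeta)=\big\langle L(\Diff)|\zeta|^2,|\zeta|^2\big\rangle.
\]

Fix $\delta\in(0,\frac13\omega_0)$. Let $B$ be the union of the closed discs
with radius $\delta$ and centres $\pm k_0$, let $\chi$ be its characteristic
function, and split $X$ into $X_1=\chi(\Diff)X$ and $X_2=(1-\chi(\Diff))X$. Let
$H^1_\eps$ consist of the complex-valued functions in $H^1(\R^2)$ with spectrum
in $\{\eps|k|\le\delta\}$; for $\eps=0$ this is all of $H^1(\R^2)$. When $\eps>0$
we parametrise $X_1$ by $\zeta\in H^1_\eps$, setting
\begin{equation}\label{eq:u1}
u_1(\zeta)=\eps\re\big(\eta(\eps x,\eps y)\ee^{\ii\omega_0x}\big),
\qquad \eta=\rho(\eps\Diff)\zeta,
\end{equation}
where
\[
\rho(k)=\left(\frac{4a_1k_1^2+4a_2k_2^2}{n(k_0+k)}\right)^{\frac12}.
\]
For $\zeta$ in a fixed ball and small $\eps$ there is exactly one small
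$u_2(\zeta)\in X_2$ such that $u(\zeta)=u_1(\zeta)+u_2(\zeta)$ satisfies
\begin{equation}\label{eq:aux}
\diff\II_\eps[u(\zeta)](h)=0 \quad\text{for all } h\in X_2
\end{equation}
(see Lemma~\ref{lem:reduction}). The \emph{reduced functional} is
\[
\TT_\eps(\zeta)=\eps^{-2}\II_\eps(u(\zeta)).
\]
Formula \eqref{eq:u1} is the composition of the changes of variable in
\cite[Section 3]{EGN}, so that $\TT_\eps$ is the functional studied there.

For $\eps\ge0$ put $\GG_\eps(\zeta)=\diff\TT_\eps[\zeta](\zeta)$ and
$U_\eps=\{\zeta\in H^1_\eps\colon|\zeta|_{H^1}\le M\}$, and define
\[
N_\eps=\{\zeta\in U_\eps\colon\zeta\ne0,\ \GG_\eps(\zeta)=0\},
\qquad \tau_\eps=\inf_{N_\eps}\TT_\eps.
\]
One calls $N_\eps$ the \emph{natural constraint set} and a minimiser of
$\TT_\eps|_{N_\eps}$ a \emph{ground state}. To specify the radius $M$, note that
$\GG_0=2\QQ_0-4\cS_0$ has exactly one zero $\lambda\zeta$, $\lambda>0$, on the
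ray through $\zeta\ne0$. With $a=\min(a_1,a_2,a_3)$ it satisfies
\begin{equation}\label{eq:ray}
\lambda^2=\frac{\QQ_0(\zeta)}{2\cS_0(\zeta)},
\qquad
\frac a2|\lambda\zeta|_{H^1}^2\le\frac12\QQ_0(\lambda\zeta)
=\TT_0(\lambda\zeta)=\frac{\QQ_0(\zeta)^2}{4\cS_0(\zeta)}.
\end{equation}
We fix any $M>0$ for which $\frac12aM^2$ exceeds the infimum of the last quotient;
this covers every radius allowed in \cite[Section 4]{EGN}. By \eqref{eq:ray} the
restriction to $U_0$ then changes neither $\tau_0$ nor the ground states of
$\TT_0$, and
\begin{equation}\label{eq:M}
\tau_0=\inf_{\zeta\ne0}\frac{\QQ_0(\zeta)^2}{4\cS_0(\zeta)}<\frac12aM^2.
\end{equation}

The proof in \cite{EGN} treats $\TT_\eps$ as $\TT_0$ plus a remainder, and two
tasks account for most of its length. To show that $N_\eps$ is a regular
constraint, the remainder and its first two radial derivatives are estimated
through a chain of intermediate functionals. To show that a weak limit of a
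minimising sequence is a ground state, the sequence is split into profiles by an
abstract concentration-compactness theorem, all profiles but one are excluded,
and uniform convergence is transferred from $\zeta$ to $u(\zeta)$.

Both tasks can be avoided. A point $\zeta\in N_\eps$ with $\eps>0$ yields a
function $u=u(\zeta)$ with $\diff\II_\eps[u](u)=0$, and $\II_\eps$ has only a
quadratic and a cubic term. From this we obtain the relations
\begin{equation}\label{eq:key}
\TT_\eps(\zeta)=\tfrac16\eps^{-2}\|u(\zeta)\|_\eps^2,
\qquad
\diff\GG_\eps[\zeta](\zeta)\le-6\TT_\eps(\zeta),
\qquad \zeta\in N_\eps,
\end{equation}
which have no error terms. The second shows that the constraint is regular
(Section~\ref{sec:existence}). The first shows that $\TT_\eps|_{N_\eps}$ is
weakly lower semicontinuous, so that a single nonzero weak limit suffices
(Section~\ref{sec:ground states}). All that is needed from the reduction is one
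contraction argument and one comparison of values with the DS functional
(Section~\ref{sec:reduction}).

The reduction itself is taken from \cite{BGW18,EG18,EGN}. Minimisation over a
natural constraint goes back to Nehari \cite{Nehari}, its combination with lower
semicontinuity is standard for semilinear equations (see Szulkin \& Weth
\cite{SW}), and the argument which excludes vanishing is that of Lions
\cite{Lions}. The inequality in \eqref{eq:key} rests on the classical minimum
property of a Schur complement; Pankov \cite{Pankov} uses a calculation of a
similar kind for strongly indefinite problems. Our contribution is the
observation that \eqref{eq:key} lets these tools act directly on the reduced
functional. We do rely on the nonlinearity being homogeneous, and make no claim
about the full water-wave problem.

In the statement of the theorem, $\Gamma_0=\R^2$ and
$\Gamma_\eps=(2\pi\eps/\omega_0)\Z\times\R$ for $\eps>0$; translations of the
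envelope by elements of $\Gamma_\eps$ preserve the phase of the carrier wave.

\begin{theorem}\label{thm:main}
The following statements hold for some $\eps_\star>0$.
\begin{itemize}
\item[(i)] {\bf (The DS case.)} Let $\eps\in[0,\eps_\star)$. The set $N_\eps$ is
non-empty. After passing to a subsequence and translating by elements of
$\Gamma_\eps$, every minimising sequence $\{\zeta_j\}$ for $\TT_\eps|_{N_\eps}$
satisfies $\diff\TT_\eps[\zeta_j]\to0$ and converges strongly in $H^1(\R^2)$ to
a ground state $\zeta_\infty$. It also converges in $L^\infty(\R^2)$ if
$\eps>0$, and can be chosen to do so if $\eps=0$.
\smallskip
\item[(ii)] {\bf (The FDKP case.)} If $\eps\in(0,\eps_\star)$, then
$u(\zeta_\infty)$ is a nontrivial critical point of $\II_\eps$, and
$u(\zeta_j)\to u(\zeta_\infty)$ strongly in $X$ and in $L^\infty(\R^2)$.
\smallskip
\item[(iii)] {\bf (The limiting case.)} Suppose that $\eps_j\in(0,\eps_\star)$
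tends to zero and that $\zeta^{\eps_j}$ is any ground state of $\TT_{\eps_j}$.
Then $\tau_{\eps_j}\to\tau_0$, and there are $z_j\in\Gamma_{\eps_j}$ such that a
subsequence of $\{\zeta^{\eps_j}(\cdot+z_j)\}$ converges strongly in $H^1(\R^2)$
to a ground state $\zeta^\star$ of $\TT_0$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{EGN}, where (i) and (ii) are stated for one
minimising sequence and with weak convergence in $H^1(\R^2)$ and $X$.

\section{Function spaces}\label{sec:spaces}

The constants implied by $\lesssim$, $\eqsim$ and $\bigO$ depend only on $\beta$,
$s$, $\delta$ and $M$. We always assume that $\eps<\eps_\star\le\frac12$, and
decrease $\eps_\star$ finitely many times. The Fourier transform is unitary, and
weak continuity is meant sequentially.

We use the following standard facts in two dimensions: $H^s$ is an algebra which
embeds in $L^\infty$; one has
$W^{1,4/3}\hookrightarrow H^{1/2}\hookrightarrow L^4$; and weak convergence in
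$H^1$ implies strong convergence in $L^4_{\mathrm{loc}}$. By the last fact the
maps $u\mapsto u^2$ on $H^s$ and $\zeta\mapsto|\zeta|^2$ from $H^1$ to $L^2$ are
weakly continuous. The embeddings and H\"older's inequality give
\begin{equation}\label{eq:product}
|fg|_{H^{1/2}}\lesssim|fg|_{W^{1,4/3}}\lesssim|f|_{H^1}|g|_{H^1}.
\end{equation}

For completeness we verify the well-known shape of the dispersion relation.

\begin{proposition}\label{prop:c}
The function $c$ has exactly one global minimiser $\omega_0$ in $[0,\infty)$. It
satisfies $\omega_0>0$, $0<c_0<1$ and $c''(\omega_0)>0$.
\end{proposition}

\begin{proof}
We have $c(\sqrt t)^2=(1+\beta t)/f(t)$, where
\[
f(t)=\sqrt t\coth\sqrt t=1+\sum_{l=1}^\infty\frac{2t}{t+l^2\pi^2},
\qquad f'(0)=\tfrac13, \qquad f''<0.
\]
The quotient is positive, equals $1$ with slope $\beta-\frac13<0$ at $t=0$, and
tends to infinity with $t$. It therefore has a minimum $c_0^2\in(0,1)$. The
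non-negative function $1+\beta t-c_0^2f(t)$ has positive second derivative, so
its zero is unique and of order exactly two.
\end{proof}

It follows that $n(k)$ is non-negative, and small only if $|k|$ is near
$\omega_0$ and $\gamma(k)$ is near $1$, that is, if $k$ is near $\pm k_0$. Hence
\begin{equation}\label{eq:n}
n_\eps(k)\ge n(k)\gtrsim n(k)+c_0=m(k)\ge c_0, \qquad k\notin B.
\end{equation}
Furthermore $n(k_0+k)=4a_1k_1^2+4a_2k_2^2+\bigO(|k|^3)$ for $|k|\le\delta$, with
$a_1=\frac18c''(\omega_0)>0$ and $a_2=\frac14c_0\omega_0^{-2}>0$, so that
\begin{equation}\label{eq:rho}
\rho(k)\eqsim1, \qquad |\rho(k)-1|\lesssim|k|, \qquad 0<|k|\le\delta.
\end{equation}

\begin{lemma}\label{lem:K}
The space $X$ embeds in $H^s$, and $m(\Diff)\colon X\to L^2$ is bounded. The
operator $K=(1-\chi(\Diff))n_\eps(\Diff)^{-1}$ is bounded $L^2\to L^2$ and, on
real-valued functions, $H^s\to X_2$, uniformly in $\eps$.
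\end{lemma}

\begin{proof}
Because $\gamma\eqsim|k|/|k_1|$, the weight $\mu$ in the norm of $X$ satisfies
\[
\mu\eqsim(1+|k|)^2\gamma^2+(1+|k|)^{2s}.
\]
Since $\gamma\lesssim m\lesssim(1+|k|)\gamma$, we obtain
$m^2\lesssim\mu\lesssim(1+|k|)^{2s}m^2$. Now use \eqref{eq:n}.
\end{proof}

In particular $\II_\eps$ is a continuous cubic polynomial on $X$. The small
parameter in the next lemma is $\sigma=\eps|\ln\eps|^{1/2}\le\eps^{1/2}$.

\begin{lemma}\label{lem:u1}
For $\eps>0$ the map $\zeta\mapsto u_1$ is a real-linear bijection
$H^1_\eps\to X_1$, and
\begin{gather*}
|u_1|_X\lesssim|\zeta|_{H^1}, \qquad
|u_1^2|_{L^2}\lesssim\eps|\zeta|_{H^1}^2, \qquad
|u_1|_{L^\infty}\lesssim\sigma|\zeta|_{H^1},\\
|u_1h|_{H^s}\lesssim\sigma|\zeta|_{H^1}|h|_{H^s}, \qquad h\in H^s.
\end{gather*}
\end{lemma}

\begin{proof}
A real function with spectrum in $B$ is determined by its Fourier transform on
the disc around $k_0$, and
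\begin{equation}\label{eq:u1hat}
\hat u_1(k_0+\eps k)=\tfrac12\eps^{-1}\rho(\eps k)\hat\zeta(k),
\qquad \eps|k|\le\delta.
\end{equation}
Bijectivity and the first estimate follow from \eqref{eq:rho} and the fact that
$\mu\eqsim1$ on $B$. The second estimate holds because
$|u_1|_{L^4}^2\le\eps|\eta|_{L^4}^2$. By the Cauchy--Schwarz inequality,
\[
|\hat u_1|_{L^1}\lesssim\eps|\hat\zeta|_{L^1}
\le\eps\bigg(\int_{\eps|k|\le\delta}\frac{\diff k}{1+|k|^2}\bigg)^{\frac12}
|\zeta|_{H^1}\lesssim\sigma|\zeta|_{H^1}.
\]
This gives the third estimate. It gives the fourth by Young's convolution
inequality, since $1+|k|\lesssim1+|k-k'|$ for $k'\in B$.
\end{proof}

\section{Variational reduction}\label{sec:reduction}

In this section $\eps>0$. Condition \eqref{eq:aux} is equivalent to the
fixed-point equation
\begin{equation}\label{eq:fixed}
u_2=-K(u_1+u_2)^2.
\end{equation}

\begin{lemma}\label{lem:reduction}
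There is $r>0$, independent of $\eps$, such that \eqref{eq:fixed} has exactly
one solution $u_2\in X_2$ with $|u_2|_X\le r$ for each $\zeta\in H^1_\eps$ with
$|\zeta|_{H^1}<2M$. It satisfies
\begin{equation}\label{eq:u2}
|u_2|_{L^\infty}\lesssim|u_2|_X\lesssim\sigma,
\qquad |u_2|_{L^2}\lesssim\eps|\zeta|_{H^1}^2.
\end{equation}
The map $\zeta\mapsto u(\zeta)\in X$ is smooth, has bounded derivative, and is
weakly continuous on $U_\eps$.
\end{lemma}

\begin{proof}
For $w\in X_2$ with $|w|_X\le r$ and $h\in X$, Lemmata \ref{lem:K} and
\ref{lem:u1} give
\[
|Ku_1^2|_X\le C\sigma, \qquad |2K((u_1+w)h)|_X\le C(\sigma+r)|h|_X
\]
with $C$ independent of $\eps$ and $r$. Choose $r$, and then $\eps_\star$, so that
$C(\sigma+r)\le\frac12$ and $C\sigma\le\frac14r$. Then $w\mapsto-K(u_1+w)^2$
maps the ball $\{|w|_X\le r\}$ in $X_2$ to itself with Lipschitz constant
$\frac12$. Its fixed point satisfies $|u_2|_X\le2C\sigma<r$ and is smooth in
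$\zeta$ by the implicit-function theorem. Differentiating $u=u_1-Ku^2$ gives
$|\diff u[\zeta](\phi)|_X\le2|u_1(\phi)|_X\lesssim|\phi|_{H^1}$. Moreover
\[
|u_2|_{L^2}\lesssim|u_1^2|_{L^2}+|2u_1+u_2|_{L^\infty}|u_2|_{L^2}
\lesssim\eps|\zeta|_{H^1}^2+\sigma|u_2|_{L^2},
\]
and the last term is absorbed by the left-hand side.

Finally, if $\zeta_j\rightharpoonup\zeta$ in $U_\eps$, then
$u_1(\zeta_j)\rightharpoonup u_1(\zeta)$ by linearity. Squaring is weakly
continuous on $H^s$, so each weak limit point of the bounded sequence
$\{u_2(\zeta_j)\}$ solves \eqref{eq:fixed} with $u_1=u_1(\zeta)$. It has norm at
most $r$, and hence equals $u_2(\zeta)$.
\end{proof}

By uniqueness, translating $\zeta$ by $z\in\Gamma_\eps$ translates $u(\zeta)$ by
$z/\eps$, so that $\TT_\eps$ and $N_\eps$ are invariant under $\Gamma_\eps$. With
$u=u(\zeta)$, the chain rule and \eqref{eq:aux} give
\begin{align}
\eps^2\diff\TT_\eps[\zeta](\phi)&=\diff\II_\eps[u](u_1(\phi))
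=\langle n_\eps(\Diff)u+u^2,u_1(\phi)\rangle, \label{eq:dT}\\
\eps^2\GG_\eps(\zeta)&=\diff\II_\eps[u](u)
=\|u\|_\eps^2+\int_{\R^2}u^3\dxy. \label{eq:G}
\end{align}

Next we write $\TT_\eps$ in the same form as $\TT_0$. In the expansion
\begin{equation}\label{eq:square}
u_1^2=\tfrac14\eps^2\big(\eta^2\ee^{2\ii\omega_0x}+2|\eta|^2
+\bar\eta^2\ee^{-2\ii\omega_0x}\big),
\end{equation}
where $\eta$ is evaluated at $(\eps x,\eps y)$, the three terms have spectra in
the discs with radius $2\delta$ and centres $2k_0$, $0$ and $-2k_0$. These discs
meet neither each other nor $B$, so that $\int u_1^3=0$. Taking $h=u_2$ in
\eqref{eq:aux} gives $\int u^2u_2=-\|u_2\|_\eps^2$, and therefore
\[
\int_{\R^2}u^3\dxy=-3\|u_2\|_\eps^2-\int_{\R^2}(3u_1+2u_2)u_2^2\dxy.
\]
We also have $\|u\|_\eps^2=\|u_1\|_\eps^2+\|u_2\|_\eps^2$. In terms of
\[
\QQ_\eps(\zeta)=\frac{\|u_1\|_\eps^2}{2\eps^2}, \qquad
\cS_\eps(\zeta)=\frac{\|u_2\|_\eps^2}{2\eps^2}, \qquad
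\RR_\eps(\zeta)=\frac1{\eps^2}\int_{\R^2}(3u_1+2u_2)u_2^2\dxy
\]
we thus obtain the identities
\begin{equation}\label{eq:TG}
\TT_\eps=\QQ_\eps-\cS_\eps-\tfrac13\RR_\eps, \qquad
\GG_\eps=2\QQ_\eps-4\cS_\eps-\RR_\eps.
\end{equation}
They remain true for $\eps=0$ if we put $\RR_0=0$. The next lemma is the only
comparison with the DS functional that we need.

\begin{lemma}\label{lem:compare}
For all $\zeta\in U_\eps$,
\[
|\QQ_\eps(\zeta)-\QQ_0(\zeta)|+|\cS_\eps(\zeta)-\cS_0(\zeta)|+|\RR_\eps(\zeta)|
\lesssim\eps^{\frac12}|\zeta|_{H^1}^2.
\]
\end{lemma}

\begin{proof}
Recall that $|\zeta|_{H^1}\le M$ and $\sigma\le\eps^{1/2}$. Lemma~\ref{lem:u1}
and \eqref{eq:u2} give $|\RR_\eps(\zeta)|\lesssim\sigma|\zeta|_{H^1}^4$. From
\eqref{eq:u1hat} and the definition of $\rho$ we find that
\begin{equation}\label{eq:Q}
\QQ_\eps(\zeta)=\int_{\R^2}\big(a_1k_1^2+a_2k_2^2+a_3\rho(\eps k)^2\big)
|\hat\zeta|^2\dk,
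\end{equation}
which is $\QQ_0(\zeta)+\bigO(\eps|\zeta|_{H^1}^2)$ by \eqref{eq:rho}.

By \eqref{eq:fixed} we have
$\cS_\eps(\zeta)=\frac12\eps^{-2}\langle Ku^2,u^2\rangle$. Since
$|u_1^2|_{L^2}\lesssim\eps|\zeta|_{H^1}^2$ and
$|u^2-u_1^2|_{L^2}\lesssim\sigma\eps|\zeta|_{H^1}^2$, replacing $u^2$ by $u_1^2$
costs $\bigO(\sigma|\zeta|_{H^1}^4)$. Inserting \eqref{eq:square} then yields
\[
\cS_\eps(\zeta)=
\frac1{16}\int\frac{\big|\widehat{\eta^2}(k)\big|^2}{n_\eps(2k_0+\eps k)}\dk
+\frac18\int\frac{\big|\widehat{|\eta|^2}(k)\big|^2}{n_\eps(\eps k)}\dk
+\bigO(\sigma|\zeta|_{H^1}^4),
\]
where the integrals are over $\{\eps|k|\le2\delta\}$. On this set
\begin{align*}
\frac1{n_\eps(2k_0+\eps k)}-\frac1{n(2k_0)}&=\bigO(\eps|k|+\eps^2),\\
\frac1{n_\eps(\eps k)}-\frac1{\gamma(k)-c_0}
=\frac{(1-c(\eps|k|))\gamma(k)-c_0\eps^2}{n_\eps(\eps k)(\gamma(k)-c_0)}
&=\bigO(\eps|k|+\eps^2).
\end{align*}
Here we have used \eqref{eq:n}, the smoothness of $n$ in $\{k_1>0\}$ and of $c$,
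and the bound $\gamma-c_0\ge(1-c_0)\gamma$. Applying \eqref{eq:product} to
$\eta^2$ and $|\eta|^2$, we conclude that
$\cS_\eps(\zeta)=\cS_0(\eta)+\bigO(\eps^{1/2}|\zeta|_{H^1}^4)$. Finally
$|\rho(\eps k)-1|^2\lesssim\eps|k|$ on the spectrum of $\zeta$, so that
\[
|\cS_0(\eta)-\cS_0(\zeta)|\lesssim|\zeta|_{H^1}^3|\eta-\zeta|_{L^4}
\lesssim|\zeta|_{H^1}^3|\eta-\zeta|_{H^{1/2}}
\lesssim\eps^{\frac12}|\zeta|_{H^1}^4. \qedhere
\]
\end{proof}

\section{Existence theory}\label{sec:existence}

From now on the value $\eps=0$ is included. In this section we construct
minimising Palais--Smale sequences, beginning with bounds for $N_\eps$ and
$\tau_\eps$.

\begin{proposition}\label{prop:bounds}
\leavevmode
\begin{itemize}
\item[(i)] Each $\zeta\in N_\eps$ satisfies $|\zeta|_{L^4}\gtrsim1$,
$\TT_\eps(\zeta)\gtrsim1$ and
\begin{equation}\label{eq:onN}
\QQ_0(\zeta)=2\TT_\eps(\zeta)+\bigO(\eps^{\frac12}), \qquad
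\cS_0(\zeta)=\TT_\eps(\zeta)+\bigO(\eps^{\frac12}).
\end{equation}
\item[(ii)] The set $N_\eps$ is non-empty, and
$\limsup_{\eps\to0}\tau_\eps\le\tau_0$.
\item[(iii)] Each minimising sequence for $\TT_\eps|_{N_\eps}$ satisfies
$\limsup_{j\to\infty}|\zeta_j|_{H^1}<M$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:TG} and Lemma~\ref{lem:compare}, the equation
$\GG_\eps(\zeta)=0$ gives
$\QQ_0(\zeta)=2\cS_0(\zeta)+\bigO(\eps^{1/2}|\zeta|_{H^1}^2)$, and
\eqref{eq:onN} follows. For small $\eps$ it also gives
\[
0<|\zeta|_{L^4}^2\lesssim|\zeta|_{H^1}^2\lesssim\cS_0(\zeta)
\eqsim|\zeta|_{L^4}^4.
\]
Hence $|\zeta|_{L^4}\gtrsim1$, and $\TT_\eps(\zeta)\gtrsim1$ by \eqref{eq:onN}.

(ii) Let $\tau_0<\tau<\frac12aM^2$. Functions with compact spectrum are dense in
$H^1$, so \eqref{eq:ray} and \eqref{eq:M} provide such a function
$\zeta\in N_0$ with $\TT_0(\zeta)<\tau$ and $|\zeta|_{H^1}<M$. For $t$ near $1$
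and small $\eps$ we have $t\zeta\in U_\eps$ and
\[
\GG_\eps(t\zeta)=2t^2(1-t^2)\QQ_0(\zeta)+\bigO(\eps^{\frac12}).
\]
The intermediate-value theorem yields $t_\eps\to1$ with $t_\eps\zeta\in N_\eps$.
Thus $N_\eps\ne\emptyset$ for small $\eps$, and
$\tau_\eps\le\TT_\eps(t_\eps\zeta)\to\TT_0(\zeta)<\tau$ as $\eps\to0$.

(iii) By \eqref{eq:onN} we have
$a\limsup_j|\zeta_j|_{H^1}^2\le2\tau_\eps+\bigO(\eps^{1/2})$. By (ii) and
\eqref{eq:M} this is less than $aM^2$ for small $\eps$.
\end{proof}

We now prove \eqref{eq:key}, in a form which includes $\eps=0$.

\begin{lemma}\label{lem:key}
Each $\zeta\in N_\eps$ satisfies
\[
3\TT_\eps(\zeta)=\QQ_\eps(\zeta)+\cS_\eps(\zeta), \qquad
\diff\GG_\eps[\zeta](\zeta)\le-6\TT_\eps(\zeta).
\]
\end{lemma}

\begin{proof}
The identity holds because $3\TT_\eps-\GG_\eps=\QQ_\eps+\cS_\eps$ by
\eqref{eq:TG}. On $N_0$ we have $\QQ_0=2\cS_0=2\TT_0>0$, so that
$\diff\GG_0[\zeta](\zeta)=4\QQ_0(\zeta)-16\cS_0(\zeta)=-8\TT_0(\zeta)$.

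Let $\eps>0$, and write $u=u(\zeta)$ and $\dot u=\diff u[\zeta](\zeta)$. Since
$u_1$ is linear in $\zeta$, the difference $h=u-\dot u$ lies in $X_2$. Consider
the symmetric form
\[
b(f,g)=\diff^2\II_\eps[u](f,g)
=\langle n_\eps(\Diff)f,g\rangle+2\int_{\R^2}ufg\dxy.
\]
It is non-negative on $X_2$, by \eqref{eq:n} and the bound
$|u|_{L^\infty}\lesssim\sigma$. Differentiating \eqref{eq:aux} shows that
$b(\dot u,\cdot)$ vanishes on $X_2$, whence $b(u,h)=b(h,h)$. Now differentiate
\eqref{eq:G}. As $\diff\II_\eps[u](\dot u)=\eps^2\GG_\eps(\zeta)=0$, the result is
\[
\eps^2\diff\GG_\eps[\zeta](\zeta)=b(u,\dot u)=b(u,u)-b(h,h)\le b(u,u).
\]
By \eqref{eq:G} we have $\int u^3=-\|u\|_\eps^2$, and therefore
$b(u,u)=-\|u\|_\eps^2=-6\II_\eps(u)=-6\eps^2\TT_\eps(\zeta)$.
\end{proof}

Ekeland's principle \cite[Theorem 1.1]{Ekeland} reads as follows. Let $F$ be
continuous and bounded below on a complete metric space $(N,d)$, and suppose that
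$F(p)\le\inf F+\alpha^2$ with $\alpha>0$. Then there is $q\in N$ such that
$F(q)\le F(p)$, $d(p,q)\le\alpha$ and $F\ge F(q)-\alpha d(\cdot,q)$ on $N$.

\begin{proposition}\label{prop:PS}
For each minimising sequence $\{\zeta_j\}$ for $\TT_\eps|_{N_\eps}$ there is
another, $\{\xi_j\}$, such that $|\xi_j-\zeta_j|_{H^1}\to0$ and
$\diff\TT_\eps[\xi_j]\to0$ in the dual norm of $H^1_\eps$.
\end{proposition}

\begin{proof}
The set $N_\eps$ is closed by Proposition~\ref{prop:bounds}(i). Choose positive
numbers $\alpha_j\to0$ with $\TT_\eps(\zeta_j)\le\tau_\eps+\alpha_j^2$, and let
$\xi_j\in N_\eps$ be the points given by Ekeland's principle. For large $j$ they
lie in the interior of $U_\eps$, by Proposition~\ref{prop:bounds}(iii), and
$\diff\GG_\eps[\xi_j](\xi_j)\le-6\tau_\eps<0$ by Lemma~\ref{lem:key}. Near
$\xi_j$ the set $N_\eps$ is therefore a smooth hypersurface, and
$|\diff\TT_\eps[\xi_j](\psi)|\le\alpha_j|\psi|_{H^1}$ for all $\psi$ in its
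tangent space $\ker\diff\GG_\eps[\xi_j]$. Given $\phi\in H^1_\eps$, take
\[
\psi=\phi-\frac{\diff\GG_\eps[\xi_j](\phi)}{\diff\GG_\eps[\xi_j](\xi_j)}\,\xi_j.
\]
For fixed $\eps$ the derivative $\diff\GG_\eps$ is bounded on $U_\eps$: this is
clear for $\eps=0$, and follows from \eqref{eq:G} and Lemma~\ref{lem:reduction}
for $\eps>0$. Hence $|\psi|_{H^1}\le C_\eps|\phi|_{H^1}$ with $C_\eps$
independent of $j$. Since $\diff\TT_\eps[\xi_j](\xi_j)=0$, we conclude that
\[
|\diff\TT_\eps[\xi_j](\phi)|=|\diff\TT_\eps[\xi_j](\psi)|
\le C_\eps\alpha_j|\phi|_{H^1}. \qedhere
\]
\end{proof}

\section{Ground states}\label{sec:ground states}

All three parts of Theorem~\ref{thm:main} follow from one compactness result.

\begin{theorem}\label{thm:compact}
Let $\eps\in[0,\eps_\star)$ and let $\{\zeta_j\}$ be a minimising sequence for
$\TT_\eps|_{N_\eps}$. There are $z_j\in\Gamma_\eps$ such that a subsequence of
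$\{\zeta_j(\cdot+z_j)\}$ converges strongly in $H^1(\R^2)$ to a ground state
$\zeta_\infty$, and $\diff\TT_\eps[\zeta_\infty]=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:PS} we may assume that $\diff\TT_\eps[\zeta_j]\to0$.
Tile the plane with unit squares $P$. Proposition~\ref{prop:bounds}(i) and the
embedding $H^1(P)\hookrightarrow L^4(P)$ give
\[
1\lesssim\sum_P|\zeta_j|_{L^4(P)}^4
\lesssim\sup_P|\zeta_j|_{L^4(P)}^2\sum_P|\zeta_j|_{H^1(P)}^2
\le M^2\sup_P|\zeta_j|_{L^4(P)}^2.
\]
Every square can be moved into one fixed disc by an element of $\Gamma_\eps$.
After translating and passing to a subsequence, we may thus assume that the $L^4$
norm of $\zeta_j$ on this disc is bounded away from zero and that
$\zeta_j\rightharpoonup\zeta_\infty\in U_\eps$. The convergence is strong in
$L^4_{\mathrm{loc}}$, so $\zeta_\infty\ne0$.

We claim that $\diff\TT_\eps[\zeta_j](\phi)\to\diff\TT_\eps[\zeta_\infty](\phi)$
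for each $\phi\in H^1_\eps$. For $\eps>0$ this follows from \eqref{eq:dT}, because
$u(\zeta_j)\rightharpoonup u(\zeta_\infty)$ in $X$. For $\eps=0$ the only
nonlinear term is
\[
\diff\cS_0[\zeta_j](\phi)
=4\big\langle L(\Diff)|\zeta_j|^2,\re(\zeta_j\bar\phi)\big\rangle.
\]
Its first factor converges weakly in $L^2$. Its second converges strongly in
$L^2$, since $\phi\in L^4$ and $\{\zeta_j\}$ is bounded in $L^4$ and convergent
in $L^4_{\mathrm{loc}}$. This proves the claim. Hence
$\diff\TT_\eps[\zeta_\infty]=0$, and in particular $\zeta_\infty\in N_\eps$.

By \eqref{eq:Q} and \eqref{eq:rho}, $\QQ_\eps$ is the square of an equivalent
Hilbert norm on $H^1_\eps$, as is $\QQ_0$ on $H^1$. The quantity
$\cS_\eps(\zeta)$ is a continuous non-negative quadratic form in
$u_2(\zeta)\in X$ if $\eps>0$, and in $|\zeta|^2\in L^2$ if $\eps=0$; these
arguments are weakly continuous functions of $\zeta$. Both $\QQ_\eps$ and
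$\cS_\eps$ are therefore weakly lower semicontinuous, and Lemma~\ref{lem:key}
gives
\[
3\tau_\eps\le3\TT_\eps(\zeta_\infty)
=\QQ_\eps(\zeta_\infty)+\cS_\eps(\zeta_\infty)
\le\lim_{j\to\infty}\big(\QQ_\eps(\zeta_j)+\cS_\eps(\zeta_j)\big)=3\tau_\eps.
\]
Thus $\zeta_\infty$ is a ground state. Moreover
\[
\limsup_{j\to\infty}\QQ_\eps(\zeta_j)
=3\tau_\eps-\liminf_{j\to\infty}\cS_\eps(\zeta_j)
\le3\tau_\eps-\cS_\eps(\zeta_\infty)=\QQ_\eps(\zeta_\infty),
\]
so that the weak convergence of $\{\zeta_j\}$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Proposition~\ref{prop:bounds} and Theorem~\ref{thm:compact} show that
minimising sequences exist and converge in $H^1$ as stated. By continuity
$\diff\TT_\eps[\zeta_j]\to\diff\TT_\eps[\zeta_\infty]=0$. For $\eps>0$ the
convergence is uniform because $H^1_\eps\hookrightarrow L^\infty$. For $\eps=0$
the function $\zeta_\infty$ solves \eqref{eq:ds}, whose right-hand side lies in
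$L^{4/3}\hookrightarrow H^{-1/2}$. Hence
$\zeta_\infty\in H^{3/2}\hookrightarrow L^\infty$, and the constant sequence
$\zeta_j=\zeta_\infty$ has all the required properties.

(ii) The derivative $\diff\II_\eps[u(\zeta_\infty)]$ vanishes on $X_2$ by
\eqref{eq:aux}, and on $X_1$ by \eqref{eq:dT} and Lemma~\ref{lem:u1}. The
critical point $u(\zeta_\infty)$ is nontrivial since
$\II_\eps(u(\zeta_\infty))=\eps^2\tau_\eps>0$. The convergence follows from the
continuity of $\zeta\mapsto u(\zeta)$ and the embedding
$X\hookrightarrow L^\infty$.

(iii) Put $\lambda_j=(\QQ_0(\zeta^{\eps_j})/(2\cS_0(\zeta^{\eps_j})))^{1/2}$.
Proposition~\ref{prop:bounds}(i) shows that $\lambda_j\to1$, and
\eqref{eq:ray}, \eqref{eq:M} and \eqref{eq:onN} give
\[
\tau_0\le\TT_0(\lambda_j\zeta^{\eps_j})
=\tfrac12\lambda_j^2\QQ_0(\zeta^{\eps_j})=\tau_{\eps_j}+o(1).
\]
By Proposition~\ref{prop:bounds}(ii), both $\tau_{\eps_j}$ and
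$\TT_0(\lambda_j\zeta^{\eps_j})$ therefore tend to $\tau_0$. By \eqref{eq:ray}
and \eqref{eq:M} the functions $\lambda_j\zeta^{\eps_j}$ lie in $N_0$ for large
$j$, and so form a minimising sequence for $\TT_0|_{N_0}$. Since $\lambda_j\to1$,
Theorem~\ref{thm:compact} with $\eps=0$ provides $z_j\in\R^2$ and a ground state
$\zeta^\star$ of $\TT_0$ such that $\zeta^{\eps_j}(\cdot+z_j)\to\zeta^\star$ in
$H^1$ along a subsequence. Replacing $z_j$ by a nearest point of
$\Gamma_{\eps_j}$ moves it by $\bigO(\eps_j)$. This does not affect the limit,
because translations act continuously and isometrically on $H^1$.
\end{proof}

\begin{remark}
When $\eps=0$, uniform convergence cannot hold for every minimising sequence. For
a counterexample take an unbounded $\phi\in H^1(\R^2)$ and rescale
$\zeta_\infty+j^{-1}\phi$ onto $N_0$ using \eqref{eq:ray}.
\end{remark}

\begin{remark}
In the original variables, part (iii) says the following. By Lemma~\ref{lem:u1},
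\eqref{eq:rho} and \eqref{eq:u2}, the solitary waves
$u^{\eps_j}=u(\zeta^{\eps_j})$ have amplitude
$\bigO(\eps_j|\ln\eps_j|^{1/2})$, and along the subsequence
\[
\big|u^{\eps_j}(\cdot+z_j/\eps_j)
-\eps_j\re\big(\zeta^\star(\eps_jx,\eps_jy)\ee^{\ii\omega_0x}\big)\big|_{L^2}
\to0,
\]
while $|u^{\eps_j}|_{L^2}^2\to\frac12|\zeta^\star|_{L^2}^2>0$.
\end{remark}

\end{document}
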